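\documentclass[10pt]{article}
\usepackage[letterpaper,hmargin=1.4in,vmargin=1.4in]{geometry}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newcommand{\etal}{et~al.}
\def \proof {\par \noindent {\bf Proof.}\hskip 5pt}
\def \endproof {\hfill $\Box$ \smallskip}
\def \eps {\varepsilon}
\def \r {\widetilde r}
\def \smin {s_{\min}}

\title{Balancing Circle Packings of All Planar Graphs\\ up to a Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of representing a planar graph by touching disks such that the ratio
between the largest and the smallest radius is as small as possible. We associate with every
plane graph $G$ on $n$ vertices its \emph{wedge number} $w(G)$, which is obtained by
distributing angles on the cycles of $G$ and can be found by convex programming. We show that
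the optimal ratio lies between $w(G)/(2n)$ and $(n\,w(G))^{O(1)}$. Hence a class of planar
graphs has \emph{balanced} circle packings, that is packings with polynomial ratio, if and only
if its graphs have embeddings with polynomial wedge number. No assumption is made on degrees,
face sizes or connectivity.

As an application we show that all series-parallel graphs have balanced circle packings. For
outerplanar graphs, whose status was left open by Alam~\etal~[Graph Drawing, 2014], our method
bounds the optimal ratio by $n$, which is best possible up to a constant factor.
\end{abstract}

\section{Introduction}

By a theorem of Koebe~\cite{K36}, every planar graph is the contact graph of a set of disks with
disjoint interiors. Such circle packings are drawings in their own right, and they are the first
step of many other drawing algorithms. Their weak point is the size of the disks. The radii may
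differ by an exponential factor, in which case most of the graph is invisible at any reasonable
resolution.

Alam~\etal~\cite{AEGKP14} call a circle packing \emph{balanced} if the ratio of its radii is
polynomial in the number of vertices. They found several graph classes with balanced packings and
two families without. Their work leaves open which planar graphs have balanced packings. The
difficulty lies in the freedom of choice. A triangulation has only one packing up to M\"obius
transformations, but every larger face adds degrees of freedom, and these have to be used well
for all vertices at the same time. In this paper we determine, up to a polynomial, the best ratio
for every planar graph.

Our analysis resembles the balloon layout of Halupczok and Schulz~\cite{HS11}. They confine each
disk to a \emph{wedge} with apex at the origin, and they arrange the disks in \emph{layers}
around a growing \emph{safe disk}, with the small disks innermost. The opening angles of the
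wedges then determine how much radial space the layout consumes. A similar accounting applies
in a setting where contacts are prescribed instead of angles. If a cycle surrounds a vertex $v$,
then the wedges of its disks, seen from $v$, must fill the full angle. This consumes radial space
and makes the disk of $v$ small. We show that, up to a polynomial, nothing else can force a disk
to be small.

More formally, let $G=(V,E)$ be a plane graph. A \emph{circle packing} of $G$ consists of closed
disks $D_v$, $v\in V$, with centers $c_v$, radii $r_v>0$ and disjoint interiors. Two disks touch
if and only if their vertices are adjacent, and joining the centers of touching disks gives the
embedding of $G$, up to a homeomorphism of the plane. The \emph{ratio} of the packing is
$\max r_v/\min r_v$, and $\rho(G)$ is the infimum of the ratios of all packings of $G$. A cycle
\emph{surrounds} $v$ if $v$ lies in the bounded open region of the cycle.

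\begin{defn}[wedge number]
A \emph{wedge assignment} for $v$ gives every vertex $u$ an angle $\theta_u\in[0,\pi)$, such
that the angles on every cycle that surrounds $v$ sum up to at least $2\pi$. We set
\[
w(v):=\min_\theta\ \prod_{u\in V}\frac{1}{\cos(\theta_u/2)}
\qquad\text{and}\qquad w(G):=\max_{v\in V} w(v),
\]
where $\theta$ ranges over the wedge assignments for $v$.
\end{defn}
For a planar graph without a given embedding, $\rho$ and $w$ denote the minimum over all
embeddings.

\paragraph{Results.}
We prove that there is an absolute constant $\kappa$ such that
\[
\frac{w(G)}{2n}\ \le\ \rho(G)\ \le\ \bigl(n\,w(G)\bigr)^{\kappa}
\]
for all plane graphs and all planar graphs (Theorem~\ref{thm:main}). This characterizes the
classes with balanced packings. We then show that series-parallel graphs have wedge number at most
$n^6$ and are therefore balanced (Theorem~\ref{thm:sp}). For outerplanar graphs we obtain a
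sharper statement (Theorem~\ref{thm:outer}). If we prescribe for every disk a minimum radius, and
$\r$ is the sum of these radii, then some packing can be covered with a disk of radius $2\r$.
Moreover $\rho(G)\le n$, while a star needs ratio $\Omega(n)$.

\paragraph{Related work.}
The closest earlier work is that of Alam~\etal~\cite{AEGKP14}. They construct balanced packings
for trees, cactus graphs, outerpaths, planar graphs of bounded tree-depth, and graphs with
bounded degree and logarithmic outerplanarity. They also show that nested triangles and a certain
2-outerplanar graph need exponential ratio. Their bound for bounded degree rests on the ring
lemma~\cite{RS87,MP94} and on filling the faces with weight-balanced trees. Deciding whether ratio
one can be achieved is NP-hard~\cite{BK95}.

We borrow several tools from conformal geometry. For small angles, $\ln w(v)$ is a variant of
vertex extremal length~\cite{C94,HS95}, and our estimates are length--area arguments in the
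tradition of Rodin and Sullivan~\cite{RS87}. The fact that only two disks can cross a wide annulus
is familiar from uniformization, see for example~\cite{B11}. We use the covering argument behind
Cartan's lemma~\cite{C28}. The packings of Section~\ref{sec:flat} are modeled on circular slit
maps. The idea of imitating quasiconformal maps by packings of ellipses appears in Schramm's
thesis~\cite{S90}, where it is attributed to Doyle. The one deep packing result we rely on is
Schramm's existence and uniqueness theorem~\cite{S91}.

\paragraph{Conventions.}
Graphs are simple and have $n\ge2$ vertices. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$
are absolute unless stated otherwise. All packings that we construct lie in the \emph{frame}, a
fixed equilateral triangle with inradius $1$. Its area is less than $2\pi$. The signed distances
from any point to the lines of the three sides sum up to $3$, so a disk that meets all three
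sides has radius at least $1$. We represent the sides by three extra vertices $f_1,f_2,f_3$ and
write $D_{f_j}$ for the side of $f_j$. The plane graph $G^\triangle$ consists of $G$ and a
triangle $f_1f_2f_3$ that encloses $G$, with no edges in between. Two distinct vertices, at least
one of them in $G$, are \emph{cofacial} if they lie on a common face of $G^\triangle$. There are
at most $2n^2$ cofacial pairs.

\section{The wedge number}\label{sec:wedge}

Giving every vertex the angle $2\pi/3$ is always a wedge assignment. Hence $1\le w(v)\le 2^n$,
and the minimum in the definition is attained by compactness. Deleting edges from a plane graph
does not increase its wedge number. The following lemma explains the cost function.

\begin{lem}\label{lem:wedge}
Let $D$ be a disk that does not contain the origin, and let $\theta$ be the opening angle of the
smallest wedge with apex at the origin that contains $D$. Then
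\[
\int_D\frac{dA}{|z|^2}=2\pi\ln\frac1{\cos(\theta/2)} .
\]
\end{lem}
\proof
Let $D$ have radius $r$ and let its center have distance $d$ from the origin, so that
$\sin(\theta/2)=r/d$. The mean of $|z|^{-2}$ on the circle of radius $x<d$ around this center is
$1/(d^2-x^2)$. Thus the integral equals $\int_0^r 2\pi x/(d^2-x^2)\,dx=-\pi\ln(1-r^2/d^2)$.
\endproof

\begin{lem}\label{lem:lower}
Every plane graph satisfies $w(G)\le 2n\,\rho(G)$.
\end{lem}
\proof
Take a packing with largest radius $1$, fix a vertex $v$, and move $c_v$ to the origin. Let $U$
be the set of vertices that lie on some cycle surrounding $v$. For $u\in U$ let $\theta_u$ be the
angle of the wedge of $D_u$, and let all other angles be zero. The polygon of a cycle $C$ that
surrounds $v$ is covered by the disks of $C$, and every ray from the origin meets this polygon.
Therefore $\theta$ is a wedge assignment for $v$.

The union of the disks of $C$ has diameter at most $2n$, and its convex hull contains the origin.
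Hence all disks of $U$ lie in the annulus $r_v\le|z|\le 2n$. The integral of $|z|^{-2}$ over this
annulus is $2\pi\ln(2n/r_v)$. By Lemma~\ref{lem:wedge} we get $w(v)\le 2n/r_v$.
\endproof

\section{Flattening the faces}\label{sec:flat}

To reverse Lemma~\ref{lem:lower} we would like to find a surrounding cycle at almost every
distance from $c_v$. This fails if a face stretches from the vicinity of $D_v$ far outwards. In
this section we show that all faces can be flattened along the level sets of a given function.
The function may depend on the packing itself.

\begin{defn}[height rule]
A \emph{height rule} assigns to every choice of points $c=(c_v)_{v\in V}$ a $1$-Lipschitz
function $H_c\colon\mathbb R^2\to\mathbb R$, such that $H_c(z)$ is continuous in $(c,z)$.
\end{defn}

\subsection{Packing ellipses}

We will fill the faces with thin ellipses. Let $\mathbb D$ be the closed unit disk. The next
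statement is Schramm's theorem~\cite[Theorem 3.2]{S91}, specialized to homothets of ellipses in
a triangle.

\begin{lem}[Schramm]\label{lem:schramm}
Let $T$ be a plane triangulation with outer vertices $f_1,f_2,f_3$, and let a positive definite
$2\times2$ matrix $A_x$ be given for every inner vertex $x$. Then there is exactly one family of
ellipses $D_x=c_x+\lambda_xA_x\mathbb D$, $\lambda_x>0$, in the frame, such that the ellipses have
disjoint interiors and two of the sets $D_x$, including the sides, meet if and only if their
vertices are adjacent in $T$.
\end{lem}

\begin{lem}\label{lem:cont}
The centers $c_x$ and the factors $\lambda_x$ depend continuously on the matrices.
\end{lem}
\proof
Consider a sequence of matrix tuples that converges to a positive definite tuple. The centers and
factors stay bounded. By uniqueness it suffices to show that every limit of a convergent
subsequence of the packings is the packing of Lemma~\ref{lem:schramm} for the limit tuple.

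In such a limit the interiors are disjoint and the sets of adjacent vertices meet, but some
ellipses might have shrunk to points. Notice that no point lies in three sets that are sides or
proper ellipses. Indeed, an interior point of the frame lies in at most two such ellipses, a point
on a side in at most one, and a corner in none. Suppose that $X$ is a connected component of the
subgraph induced by the shrunken vertices. All of $X$ is mapped to one point, which lies in the
set of every neighbor of $X$. Since $T$ is 3-connected and $X$ contains no outer vertex, $X$ has
at least three neighbors. This is a contradiction, so nothing shrinks. The contact graph of the
limit is then planar and contains the triangulation $T$. Hence it equals $T$.
\endproof

\subsection{Building bridges}

\begin{lem}\label{lem:mesh}
There is a number $\mu$, depending only on $G$, such that for every $m\ge1$ there is a plane
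triangulation $T$ with outer face $f_1f_2f_3$ and the following properties.
\begin{enumerate}
\item[(1)] $G^\triangle$ is an induced plane subgraph of $T$, and there are at most $\mu m^2$
other vertices, called \emph{mesh vertices}.
\item[(2)] Every cofacial pair is joined by $m$ paths whose sets of inner vertices are nonempty,
pairwise disjoint, and consist of mesh vertices.
\end{enumerate}
\end{lem}
\proof
In this proof the hidden constants depend on $G$. We join every cofacial pair by a simple
polygonal arc through a common face, with all arcs in general position. Then we replace every arc
by $m$ parallel copies that share only their endpoints. This creates $O(m^2)$ crossings. We put a
vertex on every crossing and subdivide every new edge once. The result is a simple plane graph
with $O(m^2)$ vertices that satisfies (2). Next we add edges until it is a triangulation, and
subdivide each of these edges once. Now all faces are bounded by cycles. We finish by putting a
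vertex in every bounded face and joining it to all vertices of that face.
\endproof

\begin{lem}\label{lem:flat}
Let $H$ be a height rule and $\eps>0$. Then $G$ has a circle packing in the frame, with centers
$c$, in which every cofacial pair $u,u'$ has a \emph{bridge}. This is a connected set that meets
$D_u$ and $D_{u'}$ and on which $H_c$ varies by at most $\eps$.
\end{lem}
\proof
Let $\psi\ge0$ be a smooth function with integral $1$ that vanishes outside
$(\eps/4)\mathbb D$, and let $F_c$ be the convolution $H_c*\psi$. Then $|F_c-H_c|\le\eps/4$ and
$|\nabla F_c|\le1$. The gradient $\nabla F_c(z)$ is continuous in $(c,z)$, and the Hessian of
$F_c$ has norm at most $\beta:=\int|\nabla\psi|$. We choose first $K>0$ and then $m$ so large that
\begin{align}\label{eq:Km}
2\sqrt{2\mu/K}\le\eps/4\qquad\text{and}\qquad 2\beta(1+K)\le\eps m/4 .
\end{align}
Let $T$ be the triangulation of Lemma~\ref{lem:mesh}.

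Suppose that every mesh vertex $x$ is given a vector $g_x\in\mathbb D$. We apply
Lemma~\ref{lem:schramm} with the identity matrix $I$ for the vertices of $G$, and with
\[
A_x=(I+K\,g_xg_x^{\mathsf T})^{-1}
\]
for the mesh vertices. Thus $A_x\mathbb D$ has a semi-axis of length $1/(1+K|g_x|^2)$ in the
direction of $g_x$, and a semi-axis of length $1$ orthogonal to it. Let $c$ be the centers of the
disks of $G$ in the resulting packing. By Lemma~\ref{lem:cont}, the map that sends $(g_x)_x$ to
$(\nabla F_c(c_x))_x$ is a continuous map from a product of closed disks to itself. By Brouwer's
theorem it has a fixed point. We take the packing of this fixed point, so
\[
g_x=\nabla F_c(c_x)\qquad\text{for every mesh vertex $x$.}
\]
Since $G$ is induced in $T$, and the embedding of $T$ is determined by its outer face, the disks
of $V$ form a circle packing of the plane graph $G$.

Let $\sigma_x=\lambda_x^2/(1+K|g_x|^2)$ be the area of $D_x$ divided by $\pi$. Then
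$\sum_x\sigma_x\le2$. For $z\in D_x$ we have $|z-c_x|^2\le\lambda_x^2\le(1+K)\sigma_x$ and
\[
|\langle g_x,z-c_x\rangle|\le\frac{\lambda_x|g_x|}{1+K|g_x|^2}\le\sqrt{\sigma_x/K}.
\]
By Taylor's formula, $F_c$ varies on $D_x$ by at most
$o_x:=2\sqrt{\sigma_x/K}+\beta(1+K)\sigma_x$. The Cauchy--Schwarz inequality and~\eqref{eq:Km}
give
\[
\sum_x o_x\le 2\sqrt{2\mu m^2/K}+2\beta(1+K)\le\eps m/2 ,
\]
where the sum runs over all mesh vertices. Hence, among the $m$ paths that join a cofacial pair,
there is one whose inner vertices satisfy $\sum o_x\le\eps/2$. The union of their ellipses is
connected and meets the sets of both vertices of the pair. On this union $F_c$ varies by at most
$\eps/2$, and so $H_c$ varies by at most $\eps$.
\endproof

\section{The layers}\label{sec:layers}

We now select the height rule. Its level sets should look like circles around every vertex, on
almost every scale. Let $d_k(z)$ be the distance from $z$ to the $k$-th nearest of the $n$
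centers. We use
\[
H(z):=\min_{1\le k\le n}\frac{d_k(z)}{k}.
\]
In other words, $H(z)\le t$ if for some $k$ the disk of radius $kt$ around $z$ contains $k$
centers. Every $d_k$ is $1$-Lipschitz and continuous in the centers, so this is a height rule.
Let $\smin>0$ be a small number, which is specified at the end of the section. We take the packing
of Lemma~\ref{lem:flat} for $\eps=\smin/(4n^3)$ and fix one bridge for every cofacial pair.

For the analysis we fix a vertex $v$ and put the origin at $c_v$. For $i\ge0$ the $i$-th
\emph{safe disk} is centered at the origin and has radius
\[
s_i:=64^i\max\{r_v,\smin\}.
\]
Let $q_i\ge1$ be the number of centers in this closed disk. The $i$-th \emph{layer} $L_i$ is the
annulus $5s_i\le|z|\le32s_i$. We consider only the layers with $s_i\le1/256$ and denote their
number by $\ell$. Our goal is an upper bound for $\ell$.

\subsection{Calm layers}

We call $L_i$ \emph{calm} if $q_{i+j}\le(129/128)^j\,q_i$ for all $j\ge1$.

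\begin{lem}\label{lem:calm}
At most $129\ln n$ layers are not calm.
\end{lem}
\proof
We scan the indices in increasing order. When we reach a layer $L_i$ that is not calm, we pick a
$j$ that violates the condition, mark $i,\dotsc,i+j-1$, and continue with $i+j$. Every layer that
is not calm gets marked. The numbers $q_i$ do not decrease, lie between $1$ and $n$, and gain a
factor of at least $129/128$ per marked index.
\endproof

A calm layer behaves like a layer of balloons: its wedges have to fill the full angle.

\begin{lem}\label{lem:cycles}
Let $L_i$ be calm, let $\theta$ be a wedge assignment for $v$, and let $B\subseteq V$. Let $S$ be
the set of vertices in $V\setminus B$ whose disks meet $L_i$. Then
\[
2\pi-\sum_{u\in B}\theta_u\ \le\ \frac4{s_i}\sum_{u\in S}\theta_ur_u .
\]
\end{lem}
\proof
We write $s=s_i$ and $q=q_i$. Since $L_i$ is calm, at most $q/128$ centers $c_u$ satisfy
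$s<|c_u|\le64s$. We split the height into $H=\min\{H',H''\}$, where
\[
H':=\min_{k>q/2}d_k/k\qquad\text{and}\qquad H'':=\min_{k\le q/2}d_k/k ,
\]
and an empty minimum is $\infty$. The function $H'$ is $(2/q)$-Lipschitz.

We first locate the level sets of $H'$. Taking $k=q$ shows that
\begin{align}\label{eq:inner}
H'(z)\le(|z|+s)/q .
\end{align}
Now let $|z|=32s$ and $k>q/2$. All but $q/128$ centers have distance at least $31s$ from $z$.
Hence $d_k(z)/k\ge 31s/(2q)$ if $k\le2q$. Otherwise $2^jq<k\le2^{j+1}q$ for some $j\ge1$. Then
$q_{i+j}<k$, so $d_k(z)\ge(64^j-32)s\ge64^js/2$ and $d_k(z)/k\ge32^js/(4q)$. In both cases we get
\begin{align}\label{eq:outer}
H'(z)\ge8s/q\qquad\text{for }|z|=32s .
\end{align}
For a level $t$ in the open interval $J:=(6s/q,\,8s/q)$ we define
\[
\gamma_t:=\{z:|z|\le32s,\ H'(z)=t\},\qquad U_t:=\{z:|z|\le32s,\ H'(z)<t\}.
\]
By~\eqref{eq:inner}, the set $U_t$ contains $D_v$, and all points of $\gamma_t$ satisfy $|z|>5s$.
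By~\eqref{eq:outer}, $U_t$ is open and its boundary lies in $\gamma_t$. Since $32s<1$, some side
$D_f$ of the frame avoids the disk $|z|\le32s$, and with it $U_t$ and $\gamma_t$.

Next we discard some levels. Let $Z$ be the set of points with $5s<|z|\le32s$ and
$H''(z)\le8s/q$. Every $z\in Z$ is the center of a closed disk of radius $8ks/q$ that contains at
least $k$ centers, for some $k\le q/2$. This radius is at most $4s$, so these centers satisfy
$s<|c_u|\le36s$. Among these disks we repeatedly select a largest one that is disjoint from those
selected before. The selected disks contain at most $q/128$ centers in total, and thus their radii
sum up to at most $s/16$. After doubling their radii they cover $Z$. Therefore $H'(Z)$ is covered
by finitely many intervals of total length at most $(2/q)(s/4)=s/(2q)$. The values of $H$ on the
bridges are covered by finitely many intervals of total length at most
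$2n^2\eps\le s/(2q)$. We remove both sets of intervals from $J$ and call the rest $J'$. It has
measure at least $s/q$. For $t\in J'$ the set $\gamma_t$ avoids $Z$. Hence $H=t$ on $\gamma_t$,
and $\gamma_t$ avoids all bridges.

Let $t\in J'$ and let $X_t$ be the set of vertices of $G$ whose disks meet $\gamma_t$. We claim
that $G[X_t]$ contains a cycle that surrounds $v$. Otherwise $v\notin X_t$ lies in the unbounded
face of $G[X_t]$. Then in the plane graph $G$ there is a curve from $v$ into the outer face that
avoids $G[X_t]$ and all other vertices, and that crosses edges finitely often. Every crossed edge
has an endpoint outside $X_t$. Listing such endpoints gives a sequence $v=u_0,u_1,\dotsc,u_p=f$ of
vertices outside $X_t$, in which consecutive vertices are equal or cofacial. The sets $D_{u_j}$
and the bridges between them form a connected set that avoids $\gamma_t$. It contains
$D_v\subseteq U_t$ and the side $D_f$, which lies outside $U_t$. This is impossible, and the claim
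follows.

Thus for every $t\in J'$ the angles of $X_t\setminus B\subseteq S$ sum up to at least
$2\pi-\sum_{u\in B}\theta_u$. A vertex $u$ belongs to $X_t$ only if $t\in H'(D_u)$, which is an
interval of length at most $4r_u/q$. Averaging over $t\in J'$ proves the lemma.
\endproof

\subsection{Big and small disks}

A vertex $u$ is \emph{big} in $L_i$ if $r_u\ge256s_i$ and $D_u$ meets the disk $|z|\le32s_i$. It
is \emph{small} in $L_i$ if $r_u<256s_i$ and $D_u$ meets $L_i$. The vertex $v$ is never big.

\begin{lem}\label{lem:big}
The following statements hold.
\begin{enumerate}
\item[(1)] At most two vertices are big in a layer, and the layers in which a given vertex is big
are consecutive.
\item[(2)] Every vertex is small in at most two layers. The vertices that are small in $L_i$
satisfy $\sum r_u^2\le(544s_i)^2$.
\item[(3)] If two vertices are both big in $L_{i-h}$ and in $L_{i+h}$, where $h\ge0$, then the
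vertices that are small in $L_i$ satisfy $\sum r_u^2=O(64^{-h}s_i^2)$.
\end{enumerate}
\end{lem}
\proof
We scale such that $s_i=1$. A big disk contains a disk of radius $256$ whose center has distance
at most $288$ from the origin. Among three such centers, two would have distance at most
$288\sqrt3<512$, which is impossible. Of the two conditions for being big, one is an upper bound
and the other a lower bound on the radius of the safe disk. This proves (1).

The farthest point of a small disk has distance between $5$ and $544$ from the origin. Since
$544/5<64^2$, and since the disks have disjoint interiors, we obtain (2).

For (3) let $\tau=64^{-h}$ and consider one of the two big disks. It has radius $r\ge256/\tau$,
and after a rotation its center is $(d,0)$ with $r\le d\le r+32\tau$. It contains the point
$z=(x,y)$ if $x\ge|z|^2/(2d)+(d^2-r^2)/(2d)$. For $|z|\le544$ the right-hand side is at most
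$578\tau+32\tau$. Hence the big disk covers one half of the disk $|z|\le544$, except for an area
of $O(\tau)$. The two big disks have disjoint interiors, so they leave only an area of $O(\tau)$
for the small disks.
\endproof

\subsection{Quality of the packing}

\begin{lem}\label{lem:count}
The number of calm layers is $O(\ln w(v))$.
\end{lem}
\proof
Let $\theta$ be an optimal wedge assignment for $v$ and let $\phi_u:=-\ln\cos(\theta_u/2)$. Then
$\sum_u\phi_u=\ln w(v)$ and $\theta_u^2\le8\phi_u$. Let $E_i$ be the sum of $\theta_u^2$ over the
vertices that are small in $L_i$. By Lemma~\ref{lem:big}(2) we have
\[
\sum_iE_i\le16\ln w(v).
\]
We apply Lemma~\ref{lem:cycles} with $B$ being the set of big vertices, so that $S$ is the set of
small vertices.

Assume first that at most one vertex is big in the calm layer $L_i$. Its angle is less than $\pi$.
The Cauchy--Schwarz inequality and Lemma~\ref{lem:big}(2) give $\pi\le4\cdot544\sqrt{E_i}$. Hence
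there are $O(\ln w(v))$ such layers.

We group the remaining calm layers by their pair of big vertices. Consider a group of $p\ge1$
layers with the pair $\{a,b\}$. We name the vertices such that the first layer in which $a$ is big
does not precede the first layer in which $b$ is big. Let $L_i$ be a median layer of the group and
let $h=\lfloor(p-1)/2\rfloor$. By Lemma~\ref{lem:big}(1), both vertices are big in $L_{i-h}$ and
$L_{i+h}$. Lemma~\ref{lem:cycles}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:big}(3) yield
\[
2e^{-\phi_a}=2\sin\frac{\pi-\theta_a}2\le\pi-\theta_a\le2\pi-\theta_a-\theta_b
=O\bigl(8^{-h}\sqrt{E_i}\bigr).
\]
With $x:=\phi_a+E_i$ this gives $8^h=O(e^x\sqrt x)$. Since $8^h\ge1$, we have $x=\Omega(1)$.
Taking logarithms shows $h=O(1+x)$. Therefore
\[
p\le2h+2=O(\phi_a+E_i).
\]
It remains to sum over the groups. Different groups have different median layers. They also have
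different vertices $a$, because $b$ is the only other big vertex in the first layer in which $a$
is big. Hence the groups contain $O(\sum_a\phi_a+\sum_iE_i)=O(\ln w(v))$ layers in total.
\endproof

\begin{thm}\label{thm:main}
There is an absolute constant $\kappa$ such that every plane graph $G$ has a circle packing with
$(n\,w(v))^{-\kappa}\le r_v\le1$ for all vertices $v$. Consequently every plane graph, and every
planar graph, satisfies
\[
\frac{w(G)}{2n}\le\rho(G)\le\bigl(n\,w(G)\bigr)^\kappa .
\]
\end{thm}
\proof
By Lemmas~\ref{lem:calm} and~\ref{lem:count} we have $\ell=O(\ln(n\,w(v)))$. By the definition of
$\ell$ we have $s_\ell>1/256$. Since $n\,w(v)\ge2$, we obtain
\[
\max\{r_v,\smin\}=64^{-\ell}s_\ell\ge(n\,w(v))^{-\kappa}
\]
for a constant $\kappa$ that depends on none of $G$, $v$ and $\smin$. We choose
$\smin<(n2^n)^{-\kappa}$. As $w(v)\le2^n$, the maximum is then attained by $r_v$. The packing does
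not depend on $v$, so the bound holds for all vertices at once. Every disk in the frame has radius
at most $1$. The lower bound for $\rho(G)$ is Lemma~\ref{lem:lower}. For planar graphs we minimize
over the embeddings.
\endproof

\section{Packing series-parallel and outerplanar graphs}\label{sec:appl}

Theorem~\ref{thm:main} reduces the search for a balanced packing to the choice of an embedding
and of wedge assignments. We carry this out for \emph{series-parallel} graphs, that is graphs
without a $K_4$ minor.

We first recall their structure. A \emph{2-tree} arises from a start edge by repeatedly
\emph{stacking} a new vertex $x$ on an existing edge $ab$, which creates the edges $ax$ and $bx$
and the triangle $\Delta_x=abx$. We call $ab$ the \emph{base} of $x$, and $x$ a \emph{child} of
$ab$. Every series-parallel graph is a spanning subgraph of a 2-tree~\cite{WC83}. For an edge $e$
let $G_e$ consist of $e$ and everything that is stacked on it, directly or indirectly. The
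\emph{size} of $x$ is the number of vertices of $G_{ax}\cup G_{bx}$ other than $a$ and $b$.

Following the balloon layout~\cite{HS11}, we sort by size and put the small parts innermost. Every
edge $e=ab$ receives a \emph{pocket}, a triangle with side $e$ in which $G_e$ is drawn. Let
$x_1,\dotsc,x_k$ be the children of $e$ by nonincreasing size. We place them in the interior of
the pocket such that the triangles are nested,
$\Delta_{x_1}\supset\Delta_{x_2}\supset\dots\supset\Delta_{x_k}$. The edges $ax_j$ and $bx_j$
receive thin pockets on the outside of $\Delta_{x_j}$. These pockets have disjoint interiors, lie
in the pocket of $e$, and for $j>1$ also in $\Delta_{x_{j-1}}$. They leave a free angle at $x_j$.
We continue recursively.

\begin{lem}\label{lem:sp}
With this embedding, a 2-tree has wedge number at most $n^6$.
\end{lem}
\proof
No cycle surrounds an endpoint of the start edge. Let $v$ be any other vertex. There is a sequence
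$y_1,\dotsc,y_p=v$ in which $y_1$ is a child of the start edge and the base of $y_{j+1}$ was
created by $y_j$. Let $y_j$ be the $i_j$-th child of its base. Because of the sorting, $i_j$ times
the size of $y_j$ is at most the size of $y_{j-1}$, or at most $n$ if $j=1$. Hence
$\prod_ji_j\le n$.

Pick a point $z$ very close to $v$ in the free angle at $v$. It lies in the pockets of the bases
of $y_1,\dotsc,y_p$ and in no other pocket, and it lies outside every $\Delta_{y_j}$. Thus a
triangle $\Delta_x$ can contain $z$ only if $x$ is an earlier sibling of some $y_j$.

Let $C$ be a cycle that surrounds $v$, and hence $z$. The $n-2$ triangles $\Delta_x$ form a basis
of the cycle space over $\mathbb F_2$. The parity of the number of crossings with a generic ray
from $z$ is linear on this space. So the expansion of $C$ uses a triangle $\Delta_x=abx$ that
contains $z$. Every other basis triangle is contained in $G_{ax}$ or has no edge in it. Therefore
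the part of $C$ in $G_{ax}$ is the sum of the edge $ax$ and some triangles, and it has odd degree
at $a$ and at $x$. The same holds for $b$. We conclude that, for some $j$, the cycle $C$ contains
an earlier sibling of $y_j$ and both endpoints of the base of $y_j$.

For every $j$ with $i:=i_j\ge2$ we set $\delta=1/\sqrt i$. We propose the angle $\pi-\delta$ for
both endpoints of the base of $y_j$, and the angle $2\delta$ for its $i-1$ earlier siblings. Every
vertex takes the largest angle proposed for it, or zero if there is none. By the previous
paragraph this is a wedge assignment for $v$. The proposals of $j$ contribute a factor of at most
\[
\frac1{\sin^2(\delta/2)}\cdot\frac1{\cos^{i-1}\delta}\le\frac{\pi^2}{\delta^2}\,e^{i\delta^2}
=e\pi^2i\le i^6 .
\]
Hence $w(v)\le\prod_ji_j^6\le n^6$.
\endproof

\begin{thm}\label{thm:sp}
Every series-parallel graph has a circle packing with ratio at most $n^{7\kappa}$.
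\end{thm}
\proof
We extend the graph to a 2-tree, embed it as above, and delete the added edges. The wedge number
is at most $n^6$ by Lemma~\ref{lem:sp}, and Theorem~\ref{thm:main} applies.
\endproof

Series-parallel graphs are the graphs of treewidth at most two. Theorem~\ref{thm:sp} does not
extend to treewidth three, since the unbalanced 2-outerplanar graph of
Alam~\etal~\cite{AEGKP14} is an outerplanar graph with one additional vertex.

For outerplanar graphs we can bypass the layers. A simpler height rule gives the optimal exponent,
together with a bound in terms of the sum of the radii, as for balloons.

\begin{thm}\label{thm:outer}
Let $G$ be outerplanar, let a number $\delta_v>0$ be given for every vertex, and let
$\r=\sum_v\delta_v$. Then $G$ has a circle packing with $r_v\ge\delta_v$ for all $v$ that can be
covered with a disk of radius $2\r$. Moreover $\rho(G)\le n$, whereas the star on $n$ vertices has
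$\rho\ge(n-1)/\pi-1$.
\end{thm}
\proof
We normalize to $\r=1$, let $\delta=\min_v\delta_v$, and embed $G$ with all vertices on the outer
face. Let $0<\eta<1$. We apply Lemma~\ref{lem:flat} with $\eps=\eta\delta$ and the height rule
\[
H(z)=\delta\cdot\min_u\frac{|z-c_u|}{\delta_u}.
\]
Fix a vertex $v$ and set $t=r_v/\delta_v+\eta$. The vertex $v$ is cofacial with $f_1$, $f_2$ and
$f_3$. Let $Y$ be the union of $D_v$ and the three corresponding bridges. Then $Y$ is connected
and meets all sides of the frame. We have $H\le\delta r_v/\delta_v$ on $D_v$, and hence
$H\le\delta t$ on $Y$. This means that $Y$ is covered by the disks with centers $c_u$ and radii
$t\delta_u$. Two intersecting disks fit in one disk whose radius is the sum of their radii. We
merge intersecting disks in this way as long as possible. Since $Y$ is connected, it ends up in a
single disk of radius at most $t$. This disk meets all three sides, so $t\ge1$. We obtain
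$r_v\ge(1-\eta)\delta_v$.

Now we scale by $\lambda=1/(1-\eta)$. Then $\delta_v\le r_v\le\lambda$ for all $v$. The center
$c_v$ lies in the triangle with inradius $\lambda-r_v$ that is concentric with the scaled frame.
Hence $D_v$ lies within distance $2(\lambda-r_v)+r_v\le2\lambda-\delta$ of the center of the
frame. For small $\eta$ this is at most $2$. If all $\delta_v$ equal $1/n$, then the ratio is at
most $\lambda n$, and letting $\eta$ tend to zero gives $\rho(G)\le n$.

Finally consider a packing of the star, in which the central disk has radius $R$ and the smallest
leaf has radius $r$. We shrink all leaves to radius $r$, keeping their points of contact. Seen
from the center of the central disk, they lie in wedges with disjoint interiors and opening angle
at least $2r/(R+r)$. Thus $(n-1)r\le\pi(R+r)$.
\endproof

\section{Concluding remarks}

For a fixed embedding, $\ln w(v)$ is the optimum of a convex program in $n$ variables, each of
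which can be restricted to $[0,\pi-2^{-n}]$. A cycle of $G-v$ surrounds $v$ if and only if it
crosses a generic curve from $v$ to infinity an odd number of times. A lightest such cycle can be
found by shortest path computations in the corresponding double cover of $G-v$. Hence the
ellipsoid method~\cite{GLS88} computes $\ln w(G)$ up to a constant additive error in polynomial
time. By Theorem~\ref{thm:main} this approximates $\ln(n\,\rho(G))$ within a constant factor for
every plane graph. The same holds for 3-connected planar graphs, where only the outer face has to
be chosen. We do not know how to find the best embedding efficiently in general.

The packings themselves come from a fixed point theorem, and we have no efficient algorithm that
constructs them. We have also made no attempt to optimize the constant $\kappa$, which is large in
our proof. In particular, the exact exponent for series-parallel graphs remains open.

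\begin{thebibliography}{99}
\small

\bibitem{AEGKP14}
M.~J. Alam, D.~Eppstein, M.~T. Goodrich, S.~G. Kobourov, and S.~Pupyrev.
Balanced circle packings for planar graphs.
In \emph{Graph Drawing (GD 2014)}, LNCS 8871, 2014. arXiv:1408.4902.

\bibitem{B11}
M.~Bonk. Uniformization of Sierpi\'nski carpets in the plane.
\emph{Invent. Math.}, 186:559--665, 2011.

\bibitem{BK95}
H.~Breu and D.~G. Kirkpatrick.
On the complexity of recognizing intersection and touching graphs of disks.
In \emph{Graph Drawing (GD 1995)}, LNCS 1027, 1996.

\bibitem{C94}
J.~W. Cannon. The combinatorial Riemann mapping theorem.
\emph{Acta Math.}, 173:155--234, 1994.

\bibitem{C28}
H.~Cartan. Sur les syst\`emes de fonctions holomorphes \`a vari\'et\'es lin\'eaires lacunaires et
leurs applications. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 45:255--346, 1928.

\bibitem{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

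\bibitem{HS11}
I.~Halupczok and A.~Schulz. Pinning balloons with perfect angles and optimal area.
arXiv:1109.1705, 2011.

\bibitem{HS95}
Z.-X. He and O.~Schramm. Hyperbolic and parabolic packings.
\emph{Discrete Comput. Geom.}, 14:123--149, 1995.

\bibitem{K36}
P.~Koebe. Kontaktprobleme der konformen Abbildung.
\emph{Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl.}, 88:141--164, 1936.

\bibitem{MP94}
S.~Malitz and A.~Papakostas. On the angular resolution of planar graphs.
\emph{SIAM J. Discrete Math.}, 7:172--183, 1994.

\bibitem{RS87}
B.~Rodin and D.~Sullivan. The convergence of circle packings to the Riemann mapping.
\emph{J. Differential Geom.}, 26:349--360, 1987.

\bibitem{S90}
O.~Schramm. Combinatorically prescribed packings and applications to conformal and quasiconformal
maps. Edited version of a Ph.D. thesis, Princeton University, 1990. arXiv:0709.0710.

\bibitem{S91}
O.~Schramm. Existence and uniqueness of packings with specified combinatorics.
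\emph{Israel J. Math.}, 73:321--341, 1991.

\bibitem{WC83}
J.~A. Wald and C.~J. Colbourn. Steiner trees, partial 2-trees, and minimum IFI networks.
\emph{Networks}, 13:159--167, 1983.

\end{thebibliography}

\end{document}
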